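\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Exact controllability of a rotating symmetric molecule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the rotation of a symmetric-top molecule can be controlled exactly, in finite time, by three electric fields coupled to its dipole. Every unitary transformation of finitely many rotational levels is produced by arbitrarily weak smooth fields, and no population is left in any other level. In particular, any two finite superpositions of eigenstates are joined by a trajectory of the full Schr\"odinger equation on ${\rm SO}(3)$. The result holds when the ratio of the inertia moments is Diophantine and the inclination of the dipole avoids a set of Hausdorff dimension zero. Only approximate controllability was known for this system. Its eigenvalues satisfy no gap condition, and its linearization at an eigenstate acts on finitely many modes. The proof is an iteration of Nash--Moser type which needs the linearized system to be controllable only up to a subspace of small relative dimension. The errors are removed by Lie brackets.
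\end{abstract}
\textbf{Keywords:} Quantum control, Schr\"odinger equation, exact controllability, symmetric-top molecule, bilinear control systems, Nash--Moser iteration

\section{Introduction}

Rotational levels of polar molecules are addressed by electric fields in spectroscopy and in chemistry, and they have been proposed as registers for quantum information (\cite{ACP}). In these applications one wants to perform a prescribed operation on a few levels. A pulse of finite duration, however, also drives infinitely many other levels. It is natural to ask whether the resulting leakage can be cancelled altogether, or only made small. We refer to \cite{KLS} for a survey of the subject and for the difficulty of exact statements in this setting.

The rotation of a rigid molecule in three orthogonal fields is described by
\begin{equation}\label{schro}
\ii\frac{\partial\psi}{\partial t}=H\psi+\sum_{l=1}^3u_l(t)B_l\psi,\qquad \psi(t)\in L^2({\rm SO}(3)),
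\end{equation}
where $H=\frac12\sum_lP_l^2/I_l$ and $B_l(R)=-\langle R\delta,e_l\rangle$. Here the $P_l$ are the components of the angular momentum in the body frame, the $I_l$ are the inertia moments, and $\delta$ is the dipole. The molecule is a symmetric-top if $I_1=I_2$.

Approximate controllability is well understood. It was proved for planar molecules in \cite{BCCS} and for linear ones in \cite{BCS}. Boscain, Pozzoli and Sigalotti \cite{BPS} proved it for symmetric-tops with $I_2/I_3\notin\mathbb Q$ whose dipole is neither parallel nor orthogonal to the symmetry axis, and they found a conserved quantity in each of the two remaining positions. Almost all asymmetric-tops are treated in \cite{Poz}, and a single field is studied in \cite{CP}. For small-time approximate controllability on compact groups and manifolds, with other potentials, see \cite{Par,BDP}.

Exact controllability on the whole unit sphere of $L^2$ is impossible (\cite{BMS}), so one has to restrict the class of states. On an interval, Beauchard \cite{Bea} obtained local exact controllability by the return method and a Nash--Moser theorem. A simpler approach was found in \cite{BL}, and Morancey and Nersesyan \cite{MN} realized quantum gates exactly. Global results in small time appear in \cite{Ner,BDR}. These works solve a moment problem for the linearized equation. They rely on the growth of the spectral gaps in dimension one, and on control potentials whose matrix elements decay only polynomially. In higher dimension, exact controllability is obtained in \cite{NN} in infinite time.

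Both properties fail for the symmetric-top. By the selection rules, each eigenstate is coupled to finitely many others. There are about $\Lambda^{3/2}$ eigenvalues below $\Lambda$, and the distinct ones have arbitrarily small gaps. Moreover, for an oblique dipole the controlled equation does not separate into one-dimensional ones.

Our main result, Theorem~\ref{main}, says that exact controllability holds nevertheless. Assume that $I_2/I_3$ is Diophantine and that the inclination of $\delta$ avoids a set of Hausdorff dimension zero. Then every unitary operator on the space of states with angular momentum at most $N$ is the restriction of a propagator of \eqref{schro}. The fields are smooth, of finite duration, and as weak as one wishes. To our knowledge, this is the first exact controllability result in finite time for a top with its physical dipole coupling.

The control consists of two long pulses separated by a field-free interval, in which we insert infinitely many very short trains of pulses. A train can correct any sufficiently small error in a Galerkin approximation (Proposition~\ref{train}). Its cost, though, is exponential in the distance between the levels that it has to connect. A high level can therefore be corrected only if some population is already present nearby. This population is created during the first long pulse and removed during the second. For this we need the linearizations along the long pulses to have nearly full rank, which follows from a lower bound on a determinant (Proposition~\ref{det}). Unlike a bound on an inverse, such a bound survives the successive corrections, by subharmonicity (Lemma~\ref{persist}).

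Several tools are borrowed. Linearizing along a nontrivial trajectory is the return method of Coron \cite{Cor}, and our trains are a quantitative form of the nonsingular controls of \cite{Son}. The classification of the spectral gaps comes from \cite{BPS}, and the averaging argument from \cite{Cha}. The use of subharmonicity in a complex parameter follows Herman \cite{Her}. We also need the theorem of Eskin, Margulis and Mozes \cite{EMM} on quadratic forms of signature $(2,2)$.

Section~\ref{sec2} describes the dynamics in a field of fixed direction. Section~\ref{sec3} establishes three partial controllability properties, which are combined in Section~\ref{sec4} to prove exact controllability. The bracket computations and the determinant estimate are carried out in the two appendices.

\section{Symmetric-top molecule in a linearly polarized field}\label{sec2}

\subsection{The Schr\"odinger equation and its symmetries}

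Let $I_1=I_2$. We rescale time so that $2I_2=1$ and set $\beta=I_2/I_3-1>-1$. Throughout the paper $\beta$ is \emph{Diophantine}: for some $c,C>0$,
\begin{equation}\label{dioph}
|n+\beta n'|\ge c\,(|n|+|n'|)^{-C},\qquad (n,n')\in\mathbb Z^2\setminus\{0\}.
\end{equation}
The normalized Wigner functions $|p\rangle=|j,k,m\rangle$, with $|k|,|m|\le j$, form a Hilbert basis. We call them \emph{states} and write $j_p,k_p,m_p$ for their quantum numbers. They satisfy $J_3|p\rangle=m|p\rangle$ and
\[
H|p\rangle=E_p|p\rangle,\qquad E_p=j(j+1)+\beta k^2,\qquad cj^2\le E_p\le Cj^2 .
\]
For fixed $(j,k)$, they span an irreducible representation of the rotations of space.

After a rotation about the symmetry axis, $\delta=(\delta_1,0,\delta_3)$. We assume that $\delta_1\delta_3\ne0$. A field along $e_3$ gives the equation
\begin{equation}\label{single}
\ii\dot\psi=(H+u(t)W)\psi,\qquad W=-B_3 .
\end{equation}
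The operator $W$ preserves $m$. With a suitable choice of phases its matrix is real and symmetric, and its nonzero entries are the following ones and their transposes (\cite[Table 2.1]{GC}; we omit $m$):
\begin{equation}\label{entries}
\begin{aligned}
\langle j+1,k|W|j,k\rangle&=\delta_3f_j\sqrt{(j+1)^2-k^2},\\
\langle j+1,k\pm1|W|j,k\rangle&=\mp\tfrac12\delta_1f_j\sqrt{(j\pm k+1)(j\pm k+2)},\\
\langle j,k|W|j,k\rangle&=\delta_3g_jk,\\
\langle j,k\pm1|W|j,k\rangle&=\tfrac12\delta_1g_j\sqrt{j(j+1)-k(k\pm1)},
\end{aligned}
\end{equation}
where
\[
f_j=\frac{\sqrt{(j+1)^2-m^2}}{(j+1)\sqrt{(2j+1)(2j+3)}},\qquad g_j=\frac{m}{j(j+1)},\qquad g_0=0.
\]
It follows that $H$ and $W$ commute with the reflection $\M|j,k,m\rangle=(-1)^k|j,-k,-m\rangle$. A linear map is called \emph{equivariant} if it commutes with $J_3$ and $\M$.

Fix $N\ge1$. Let $\V$ be the span of the states with $j\le N$, and $\K$ the closed span of those with $|m|\le N$. We study \eqref{single} on $\K$. A \emph{sector} is an eigenspace of $J_3$, and a \emph{frame} is an equivariant isometry $\V\to\K$. For two states of the same sector we set
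\[
d(p,q)=\max(|j_p-j_q|,|k_p-k_q|).
\]
We denote by $\Pi_P$ the projection onto the states of $\K$ with $j\le P$. The constants $c,C$ may depend on the fixed data, but not on the large parameters $P$, $n$, $n_0$ used below.

For $u\in L^1(\mathbb R)$, let $S(u)$ be the propagator from $-\infty$ to $+\infty$ of $\ii\dot\psi=u(t)W(t)\psi$, where $W(t)=e^{\ii tH}We^{-\ii tH}$. It is an entire function of $u$ and of $(\delta_1,\delta_3)$. If $u$ is supported in $[t',t]$, the propagator of \eqref{single} on this interval is $e^{-\ii tH}S(u)e^{\ii t'H}$. Writing a bar for entrywise conjugation, we have, for real $u$,
\begin{equation}\label{reverse}
S(u(\cdot-s))=e^{\ii sH}S(u)e^{-\ii sH},\qquad S(u(-\,\cdot))=\overline{S(u)}^{\,-1}.
\end{equation}

\subsection{Energy estimates}

Set $\hat u(\omega)=\int u(t)e^{\ii\omega t}dt$. Using a smooth partition of unity made of integer translates of one function, write $u=\sum_{l\in\mathbb Z}u_{[l]}$, where the Fourier transform of $u_{[l]}$ is supported in $[l-1,l+1]$. A \emph{weight} is a nondecreasing function $\mu:[0,\infty)\to[0,\infty)$. For a control $u$, a vector or a map $\Psi:\V\to\K$, and an operator $A$ on $\K$, we define
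\[
\|u\|_\mu=\sum_le^{\mu(|l|+1)}\|u_{[l]}\|_{L^1},\qquad
\|\Psi\|_\mu=\|e^{\mu(H)}\Psi\|,\qquad
\|A\|_\mu=\|e^{\mu(H)}Ae^{-\mu(H)}\|.
\]
Our basic weight is
\[
\varphi(x)=(x+x_0)^{1/2}\log^{10}(x+x_0),
\]
with $x_0$ so large that $\varphi$ is concave and $\varphi(2x)\le\frac32\varphi(x)$. Concave weights are subadditive, and $\varphi$ satisfies the stronger inequality
\begin{equation}\label{half}
\varphi(x+y)\le\varphi(x)+\tfrac12\varphi(y),\qquad 0\le y\le x .
\end{equation}
A weight $\mu$ is \emph{admissible} if $|\mu(x)-\mu(y)|\le4|\varphi(x)-\varphi(y)|$ for all $x,y$.

We call $u$ a \emph{Gevrey function} if $\|u^{(r)}\|_{L^1}\le AB^r(r!)^{4/3}$ for all $r\ge0$, where $B\ge1$. Integrating by parts $r$ times and optimizing in $r$, one then gets
\begin{equation}\label{gevrey}
\|(ue^{-\ii\omega t})_{[l]}\|_{L^1}\le CA\exp\big(-c(|l-\omega|/B)^{3/4}\big).
\end{equation}
We fix a Gevrey function $\chi\ge0$ supported in $(0,1)$ with $\int\chi=1$. For a time $T_0$ to be chosen later, let $\chi_\omega(t)=T_0^{-1}\chi(t/T_0)e^{-\ii\omega t}$. We denote by $|W|$ the bounded operator with entries $|W_{qp}|$.

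\begin{lemma}\label{energy}
For every concave weight $\nu$,
\begin{equation}\label{offdiag}
|(S(u)-1)_{qp}|\le e^{-\nu(|E_q-E_p|)}\big(e^{\|u\|_\nu|W|}-1\big)_{qp}.
\end{equation}
If $b$ is a fixed state and $\|u\|_\varphi$ is bounded, then, uniformly in $\omega\in\mathbb R$,
\begin{gather}
\|S(u)b\|_\varphi\le C,\qquad \|S(u)b\|_{2\varphi}\le C(1+\|u\|_{2\varphi}),\label{tame}\\
\|e^{\varphi(|H-\omega|)}DS(u)[\chi_\omega]b\|\le C.\label{local}
\end{gather}
\end{lemma}
\begin{proof}
By the Dyson expansion, $S(u)$ is the sum over $r\ge0$ and $l_1,\dots,l_r$ of $(-\ii)^r/r!$ times
\[
A=\int_{\mathbb R^r}u_{[l_1]}(t_1)\cdots u_{[l_r]}(t_r)\,\mathcal T[W(t_1)\cdots W(t_r)]\,dt,
\]
where $\mathcal T$ denotes time ordering. We have $|A_{qp}|\le(|W|^r)_{qp}\prod_i\|u_{[l_i]}\|_{L^1}$. Translating all the $u_{[l_i]}$ by $s$ multiplies $A_{qp}$ by $e^{\ii s(E_q-E_p)}$. On the other hand, the frequencies of the integrand in $s$ lie within $r$ of $\sum l_i$. Hence $A_{qp}=0$ unless $|E_q-E_p-\sum l_i|\le r$.

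Subadditivity now gives \eqref{offdiag} and the first bound in \eqref{tame}. For the second bound, \eqref{half} lets us put the weight $2\varphi$ on the factor with the largest $|l_i|$ and the weight $\varphi$ on the others. For \eqref{local}, one factor is replaced by $(\chi_\omega)_{[l_0]}$. We then use $|E_q-\omega|\le E_b+|l_0-\omega|+1+\sum_{i\ge1}(|l_i|+1)$ and \eqref{gevrey}.
\end{proof}

\section{Partial controllability properties}\label{sec3}

\subsection{Approximate controllability with uniform bounds}

Let $W_\omega$ be the part of $W$ made of the entries $W_{qp}$ with $E_q-E_p=\omega$. As in \cite{BPS}, the frequencies that occur are $0$, $\beta(2k+1)$, $\pm\sigma_j$ and $\pm\lambda_{j,k}$, where
\[
\sigma_j=2(j+1),\qquad \lambda_{j,k}=2(j+1)+\beta(2k+1),\qquad |k|\le j.
\]
Since $\beta$ is irrational, $\sigma_j$ comes only from the transitions $(j,k)\to(j+1,k)$. Likewise $\lambda_{j,k}$ comes only from $(j,k)\to(j+1,k+1)$ and $(j,-k)\to(j+1,-k-1)$.

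Let $\mathfrak A_P$ be the algebra of equivariant operators on $\Pi_P\K$, extended by zero to $\K$. It is spanned by the operators
\[
\E_{qp}=|q\rangle\langle p|+\M|q\rangle\langle p|\M,\qquad m_q=m_p .
\]
Let $\mathfrak d$ be the span of the $\E_{pp}$ with $j_p=P$. Inside $\mathfrak A_P$, the letters $H,W$ stand for the compressions to $\Pi_P\K$. A \emph{word} is an operator $\ad_{X_1}\cdots\ad_{X_r}Y$, where $X_i\in\{H,W\}$ and $Y$ is either $W$ or some $\E_{pp}$ with $j_p=P$. The following proposition is proved in Appendix~\ref{appA}.

\begin{proposition}\label{lie}
Let $P$ be large.
\begin{enumerate}
\item Each $\E_{qp}\in\mathfrak A_P$ is a linear combination of words of length at most $CP$, each containing at most $d(p,q)+C$ letters $W$. The moduli of the coefficients have sum at most $P^{CP}$.
\item The complex Lie algebra $\mathfrak l$ generated by $W_0$, $W_{\pm\sigma_j}$ and $W_{\pm\lambda_{j,k}}$, with $j<P$, is an ideal of $\mathfrak A_P$, and $\mathfrak l+\mathfrak d=\mathfrak A_P$.
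\end{enumerate}
\end{proposition}

In the next statement it is essential that $C$ does not depend on the accuracy.

\begin{proposition}\label{approx}
Let $\Psi,\Psi'$ be frames with finite norms $\|\cdot\|_{4\varphi}$, and let $t_*\in\mathbb R$. There is $C$ with the following property. For every $\varepsilon>0$ there exist $u\in C_c^\infty((t_*,\infty))$ with $|u|\le\varepsilon$, and arbitrarily large times $t_1$, such that $\mathsf R=e^{-\ii t_1H}S(u)$ satisfies
\[
\|\mathsf R\Psi-\Psi'\|\le\varepsilon,\qquad \|\mathsf R^{\pm1}\|_\mu\le C\quad\text{for every admissible }\mu .
\]
\end{proposition}
\begin{proof}
The operators $e^{\ii sJ_3}$ and $\M$ generate a compact group. Hence $\Psi'\Psi^*$, restricted to the range of $\Psi$, extends to an equivariant unitary operator on the sum of the two ranges. So $\Psi'=e^Y\Psi$, where $Y$ is equivariant and skew-Hermitian with range in that sum. The operators $U_P=\exp(\Pi_PY\Pi_P)$ satisfy $U_P\Psi\to\Psi'$, and $\|U_P^{\pm1}\|_\mu\le C$ uniformly in $P$ and $\mu$.

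By part 2 of Proposition~\ref{lie}, some finite product
\[
U=\prod_i\exp\big(-\ii(z_iW_{\omega_i}+\bar z_iW_{-\omega_i})\big),
\]
with frequencies taken from that statement, equals $U_P$ up to a diagonal unitary factor which is $1$ for $j<P$. Fix $P$ such that $\|U\Psi-\Psi'\|<\varepsilon$. Number the factors $1,2,\dots$ from the right and set
\[
u_\kappa(t)=\sum_i\kappa\chi(\kappa t-i)\,2\,\mathrm{Re}(z_ie^{-\ii\omega_it}).
\]
Applying the Riemann--Lebesgue lemma to each Dyson term, we see that $S(u_\kappa)\to U$ entrywise as $\kappa\to0$. The convergence is then also strong.

By \eqref{gevrey} and \eqref{offdiag}, the off-diagonal entries of $S(u_\kappa)$ and $U$ are bounded by $e^{-|E_q-E_p|^{2/3}}(e^{C'|W|})_{qp}$, with $C'$ independent of $\kappa$. Since $\varphi'(x)\to0$ as $x\to\infty$,
\[
(e^{\mu(E_q)-\mu(E_p)}-1)\,e^{-|E_q-E_p|^{2/3}}\to0\qquad\text{as }E_p+E_q\to\infty,
\]
uniformly over admissible $\mu$. Thus $S(u_\kappa)-U$ differs from its conjugate by $e^{\mu(H)}$ by an operator whose norm tends to zero. It follows that $\|S(u_\kappa)-U\|_\mu\le3$ for small $\kappa$, and the same holds for the adjoints. Finally, $H$ has pure point spectrum, so $e^{-\ii t_1H}\to1$ strongly along a sequence $t_1\to\infty$.
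\end{proof}

\subsection{Local controllability of the Galerkin approximations}

For a large even integer $P$, set $h=P^{-12}$ and $a=\exp(-C_1\log^{10}P)$, where $C_1$ is a large constant depending only on $\beta$. On $\mathfrak A_P$ we use the submultiplicative norm
\[
\tn X=\max\Big(\max_p\sum_qa^{-d(p,q)}|X_{qp}|,\ \max_q\sum_pa^{-d(p,q)}|X_{qp}|\Big).
\]
Notice that $\tn{aW}\le C$, $\tn H\le CP^2$, and $\tn{e^{\ii tH}}=1$ for real $t$.

\begin{definition}
A \emph{$P$-train} is a sum of at most $P^7$ consecutive pulses,
\[
v(t)=\sum_i\frac{as_i}{\tau_i}\,\chi\Big(\frac{t-t_i}{\tau_i}\Big),\qquad t_{i+1}=t_i+\tau_i,\quad \tau_i\in[h,2h],\quad |s_i|\le3h .
\]
\end{definition}

A $P$-train lasts at most $2P^{-5}$ and has $L^1$ norm at most $3aP^{-5}$. It tends to zero uniformly, with each of its derivatives, as $P\to\infty$.

\begin{lemma}\label{trainbound}
If $\mu$ is admissible, $v$ is a $P$-train and $X\in\mathfrak A_P$, then $\|S(v)^{\pm1}\|_\mu\le1+1/P$ and $\|X\|_\mu\le\tn X$.
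\end{lemma}
\begin{proof}
Let $\nu(x)=c(hx)^{3/4}$ with $c$ small. By \eqref{gevrey}, $\|v\|_\nu\le CaP^7$. For $p\ne q$ put $j=\max(j_p,j_q)$ and $x=|E_q-E_p|$. Then $x\le Cj\,d(p,q)$ and $x\le Cj^2$. By concavity,
\[
|\mu(E_q)-\mu(E_p)|\le Cxj^{-1}\log^{10}(j+2).
\]
If $j\le P^{20}$, this is at most $\frac12d(p,q)\log(1/a)$, by the choice of $C_1$. Schur's test then gives the bound on $X$. If $j>P^{20}$, it is at most $\nu(x)$. Since $(|W|^r)_{qp}=0$ for $r<d(p,q)$, we get from \eqref{offdiag} that $\|S(v)^{\pm1}\|_\mu\le\exp(Ca^{1/2}P^7)$.
\end{proof}

\begin{proposition}\label{train}
For every large even $P$ there is a $P$-train $v$, starting at any prescribed time, with the following property. Let $v_0$ be a control supported before $v$, with $\|v_0\|_{L^1}\le a$. Let $X\in\mathfrak A_P$ be skew-Hermitian, with $\tn X\le P^{-CP}$. Then there is a $P$-train $v'$, with the same times $t_i$ as $v$, such that
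\[
\big\|\big(S(v_0+v')-S(v_0+v)e^X\big)\Pi_{P/2}\big\|\le Ca^{P/2}.
\]
\end{proposition}
\begin{proof}
We attach to each pulse an auxiliary Hermitian parameter $D_i\in\mathfrak d$. Let $V_i\in\mathfrak A_P$ be the propagator on $[0,1]$ of the Hamiltonian $\tau_iH+as_i\chi(t)W+D_i$, and let $V$ be the ordered product of the $V_i$. We call \emph{variations} of a train the operators $V^{-1}\partial V$ at $D=0$, where $\partial$ is the derivative in some $s_i$ or in a coordinate of some $D_i$. They lie in the space $\mathfrak u$ of skew-Hermitian elements of $\mathfrak A_P$. We give $\mathfrak u$ the Euclidean norm $(\sum a^{-2d(p,q)}|X_{qp}|^2)^{1/2}$, which equals $\tn X$ up to a factor $P^C$.

\emph{One direction.} Let $\ell$ be a unit linear form on $\mathfrak u$, extended $\mathbb C$-linearly. We claim that some train of $r=O(P)$ pulses with $s_i\in[h,2h]$ has a variation $Y$ with $|\ell(Y)|\ge P^{-CP}$.

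Indeed, $a^{d(p,q)}|\ell(\E_{qp})|\ge P^{-C}$ for some $p,q$. By Proposition~\ref{lie}, some word $Y_0$ of length less than $r$, with $l$ letters $W$, satisfies $a^l|\ell(Y_0)|\ge P^{-CP}$. Let $\partial$ be the derivative in the last pulse that corresponds to the innermost letter of $Y_0$. Consider $F=\ell(V^{-1}\partial V)$ as a function of $(\tau_i,s_i)_i\in\mathbb C^{2r}$. Its mixed derivative at the origin, taken in one variable of a different pulse for each other letter of $Y_0$, has modulus $a^l|\ell(Y_0)|$.

We have $|F|\le P^C$ on the polydisc of radius $P^{-4}$. Hence $F$ differs from its Taylor polynomial of degree $n$ by at most $P^{C-7n}$ on $[0,3h]^{2r}$. We apply to this polynomial Markov's inequality on $[0,3h]^{2r}$, and Chebyshev's inequality on the lines through the center of that cube. For $n\ge r$ this gives
\[
P^{-CP}\le(n^2/h)^r\,6^n\Big(\max_{[h,2h]^{2r}}|F|+P^{C-7n}\Big).
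\]
The claim follows by taking for $n$ a large multiple of $P$.

\emph{All directions.} When such a block is appended to a train, the old variations are unchanged. The new ones are conjugated by the propagator $V$ of that train, and $\tn{V^{\pm1}}\le2$. So there is $\gamma=P^{-CP}$ such that, for every unit form $\ell$, we can append a block that creates a variation with $|\ell(Y)|\ge2\gamma$.

Let $\Gamma=\sum Y\otimes Y$, where the sum runs over the variations obtained so far. If $\Gamma$ has an eigenvalue smaller than $\gamma^2$, we append a block for the corresponding eigenvector. This multiplies $\det(\gamma^2+\Gamma)$ by at least $3$. The determinant stays between $\gamma^{2\dim\mathfrak u}$ and $P^{C\dim\mathfrak u}$, and $\dim\mathfrak u\le CP^4$. The procedure therefore stops after $CP^5\log P$ blocks, that is, after fewer than $P^7$ pulses. This defines $v$.

\emph{Conclusion.} Let $V^0$ be the value of $V$ for $v$. The differential of $(s,D)\mapsto\log((V^0)^{-1}V)$ at the parameters of $v$ has a right inverse of norm at most $1/\gamma$. The second derivatives are bounded by $P^C$ within distance $h$. By the inverse function theorem, $V=V^0e^{X'}$ can be solved within that distance whenever $X'\in\mathfrak u$ and $\tn{X'}\le\gamma^2P^{-C}$. We take $X'=ZXZ^{-1}$, where $Z$ is $e^{-\ii t_1H}$ times the Galerkin counterpart of $S(v_0)$. Notice that $\tn{Z^{\pm1}}\le C$.

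The required identity now holds exactly for the Galerkin system with the terms $D_i$. This system differs from \eqref{single} only by terms acting on the level $j=P$, and the integral in time of their norms is bounded. All the Galerkin propagators involved, and $e^X$, are bounded for $\tn\cdot$. So, for unit data in $\Pi_{P/2}\K$, the component on the level $P$ never exceeds $Ca^{P/2}$. Duhamel's formula ends the proof.
\end{proof}

\subsection{Controllability of the linearized system up to a small defect}

We use the scales and the weights
\[
\Lambda_n=(1.02)^n,\qquad L_n=\varphi(\Lambda_n),\qquad \mu_n(x)=L_n\min\big(1,(x/\Lambda_n-1)_+\big).
\]
For large $n$, we have $1.009<L_{n+1}/L_n<1.011$, the weight $\mu_n$ is admissible, and $|\mu_n(x)-\mu_n(y)|\le\varphi(|x-y|)$.

A \emph{family} is a finite set $\mathcal B$ of states whose pairs $(j,k)$ are distinct. We set $K=\max_{b\in\mathcal B}|k_b|$ and
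\[
\mathcal Y_n=\{(q,b)\mid b\in\mathcal B,\ m_q=m_b,\ k_q\ge-K,\ E_q\le2\Lambda_n\}.
\]
This set has $O(\Lambda_n)$ elements. The next proposition is proved in Appendix~\ref{appB}.

\begin{proposition}\label{det}
Given finitely many families, there is $C_0\ge1$ such that the following holds for every $\epsilon\in(0,1)$. There exist $T_0$ and a Gevrey function $0\le\theta\le1$ supported in $[-2,T_0+1]$. For each family and each large $n$ there also exist:
\begin{itemize}
\item sets $\mathcal R_n,\mathcal R_n'\subset\mathcal Y_n$ with $|\mathcal R_n|=|\mathcal R'_n|\ge|\mathcal Y_n|-C_0\epsilon\Lambda_n$;
\item for each $\rho=(q,b)\in\mathcal R_n$, a finite sum $w_\rho=\sum_\omega y_\omega\chi_\omega$ with $\omega\in[\epsilon\Lambda_n,2\Lambda_n]$ and $\sum_\omega|y_\omega|e^{\varphi(|\omega-E_q|)}\le C$.
\end{itemize}
These objects do not depend on $\delta$, and the determinants
\[
\Delta_n(u)=\det\big(\langle q|DS(u)[w_\rho]|b\rangle\big)_{(q,b)\in\mathcal R'_n,\ \rho\in\mathcal R_n}
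\]
satisfy $\max|\Delta_n(\theta)|\ge\exp(-C\Lambda_n^{3/2}\log^6\Lambda_n)$, the maximum being taken over complex $\delta_1,\delta_3$ of modulus at most $1$.
\end{proposition}

If $u$ is complex with $\|u\|_{L^1}\le\|\theta\|_{L^1}+3$, then $|\Delta_n(u)|\le(C\Lambda_n)^{C\Lambda_n}\le\exp(\Lambda_n^{3/2})$ for large $n$. Summing over these $n$ and over the families, we define
\[
\Phi(u)=\sum\frac{\Lambda_n^{3/2}-\log|\Delta_n(u)|}{\Lambda_n^{3/2}\log^8\Lambda_n}\in[0,\infty].
\]
The next three lemmas show that $\Phi$ is finite at a suitable pulse, that it can be kept bounded under perturbations, and that it controls the rank of the linearized system.

\begin{lemma}\label{generic}
If $\delta_1/\delta_3$ avoids a set of Hausdorff dimension zero, then $\Phi(\eta\theta)<\infty$ for almost every $\eta\in(0,1)$.
\end{lemma}
\begin{proof}
The $n$-th term of $-\Phi(\theta)$ is plurisubharmonic in $(\delta_1,\delta_3)\in\mathbb C^2$. It is negative on any given ball when $n$ is large, and it exceeds $-Cn^{-2}$ somewhere in the unit polydisc. By the sub-mean inequality, its $L^1$ norm on each ball is $O(n^{-2})$. Hence the series defines a plurisubharmonic function $F\not\equiv-\infty$.

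Choose $z_0\ne0$ such that $z\mapsto F(z_0z,z_0)$ is not identically $-\infty$. This function is finite outside a polar set, and polar sets have Hausdorff dimension zero (\cite{Ran}). If $\delta_1/\delta_3$ is not in that set, then $\eta\mapsto F(\eta\delta_1,\eta\delta_3)$ is not identically $-\infty$. It is therefore finite for almost every real $\eta$. Finally, replacing the pair $(\theta,\eta\delta)$ by $(\eta\theta,\delta)$ only multiplies $\Delta_n$ by $\eta^{-|\mathcal R_n|}$.
\end{proof}

\begin{lemma}\label{persist}
If $\|u\|_{L^1}\le\|\theta\|_{L^1}+1$ and $\|w\|_{L^1}\le e^{-L}$ with $L$ large, then
\[
\int_1^2\Phi(u+zw)\,dz\le(1+C/L)\,\Phi(u).
\]
\end{lemma}
\begin{proof}
Assume that $\Phi(u)<\infty$. The function $f(z)=\exp(-\Lambda_n^{3/2})\Delta_n(u+zw)$ is holomorphic and bounded by $1$ on the disc $|z|\le e^L$. Thus $-\log|f|$ is the sum of a nonnegative harmonic function and of the Green functions $g(\cdot,\zeta)$ of the zeros $\zeta$ of $f$.

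If $|\zeta|\le e^{L/2}$, then $g(0,\zeta)=L-\log|\zeta|\ge L/2$ and $\int_1^2g(z,\zeta)dz\le g(0,\zeta)+C$. All the other terms are nonnegative and harmonic for $|z|<e^{L/2}$, so Harnack's inequality applies to them. Hence $-\int_1^2\log|f|\le-(1+C/L)\log|f(0)|$, with an absolute constant $C$. We conclude by summation.
\end{proof}

Fix $n$, and write $\Lambda,L,\mu$ for $\Lambda_n,L_n,\mu_n$. For $\xi\in\mathbb C^{\mathcal R_n}$ we define the real control
\[
w(\xi)=2\,\mathrm{Re}\sum_{\rho=(q,b)\in\mathcal R_n}\xi_\rho e^{-\mu(E_q)}w_\rho .
\]
It has the form $2\,\mathrm{Re}\sum y_\omega\chi_\omega$, with $\sum|y_\omega|e^{\mu(\omega)}\le C\Lambda|\xi|$. On $[0,2\Lambda]$, concavity gives $\varphi-\mu\le L$. It also gives $2\varphi-\mu\le2L+o(L)$, because $\varphi'(\Lambda)\sim L/(2\Lambda)$. By \eqref{gevrey} and \eqref{local}, we therefore have, for bounded $\|u\|_\varphi$,
\begin{equation}\label{wbounds}
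\begin{gathered}
\|w(\xi)\|_{L^1}+\|DS(u)[w(\xi)]b\|_\mu\le C\Lambda|\xi|,\\
\|w(\xi)\|_\varphi\le C\Lambda e^L|\xi|,\qquad \|w(\xi)\|_{2\varphi}\le e^{2L+o(L)}|\xi|.
\end{gathered}
\end{equation}

\begin{definition}
The \emph{defect} of a linear map $A$ between real Euclidean spaces is the number of eigenvalues of $AA^*$ smaller than $e^{-L/500}$.
\end{definition}

A map with defect $D$ has a right inverse of norm at most $e^{L/1000}$ on a subspace of codimension $D$. By the min-max principle, deleting rows or adding columns does not increase the defect. Adding $D'$ rows, or restricting the map to a subspace of codimension $D'$, increases it by at most $D'$.

\begin{lemma}\label{defect}
Let $\epsilon\le10^{-6}$, and let $u$ be real, with $\|u\|_\varphi$ and $\Phi(u)$ bounded. For $n$ large, depending only on these bounds, the map
\[
\xi\mapsto\big(e^{\mu(E_q)}\langle q|DS(u)[w(\xi)]|b\rangle\big)_{(q,b)\in\mathcal Y_n}
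\]
has defect at most $8C_0\sqrt\epsilon\,\Lambda$.
\end{lemma}
\begin{proof}
Write the map as $A\xi+A'\bar\xi$. By \eqref{local}, the entries of $A$ are bounded. Its minor on the rows $\mathcal R_n'$ equals $\Delta_n(u)$ times a product of weights. This product is at least $e^{-C_0\epsilon\Lambda L}$, since $|\mathcal R_n\setminus\mathcal R'_n|\le C_0\epsilon\Lambda$. Moreover,
\[
\log|\Delta_n(u)|\ge-C\Lambda^{3/2}\log^8\Lambda=-o(\Lambda L).
\]
All singular values of $A$ are at most $C\Lambda$. Hence at most $3C_0\sqrt\epsilon\Lambda$ of its $|\mathcal R_n|$ singular values are smaller than $e^{-\sqrt\epsilon L/2}$.

The part $A'$ involves only the functions $\chi_{-\omega}$ with $\omega\ge\epsilon\Lambda$. For $E_q\le2\Lambda$ we have $\varphi(E_q+\omega)-\mu(E_q)\ge\varphi(\epsilon\Lambda)$, and $\varphi(\epsilon\Lambda)\sim\sqrt\epsilon L$. So \eqref{local} gives $\|A'\|\le\frac12e^{-\sqrt\epsilon L/2}$. The defect is thus at most $2(C_0\epsilon+3C_0\sqrt\epsilon)\Lambda$.
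\end{proof}

\section{Exact controllability of the symmetric-top}\label{sec4}

\subsection{Reachable gates for a linearly polarized field}

Every propagator of \eqref{single} is equivariant. We now show that this is the only constraint on its restriction to $\V$.

\begin{theorem}\label{onefield}
Let $\beta$ be Diophantine. There is a set $Z_\beta\subset\mathbb R$ of Hausdorff dimension zero, containing $0$, such that the following holds if $\delta_3\ne0$ and $\delta_1/\delta_3\notin Z_\beta$. For every $N$, every equivariant unitary operator $G$ on $\V$ and every $\varepsilon>0$, there exist $T>0$ and $u\in C_c^\infty((0,T))$ with $|u|\le\varepsilon$ such that the propagator of \eqref{single} at time $T$ coincides with $G$ on $\V$.
\end{theorem}

\begin{proof}
Let $\Psi_0:\V\to\K$ be the inclusion. We shall pass through the auxiliary frame
\[
\Psi_*|j,k,m\rangle=|j+2N(N+1),\,k+2(N+1)m,\,m\rangle .
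\]
The states on the right-hand side form a family $\mathcal B_*$. For each $m$, the states of $\V$ in the sector $m$ form a family $\mathcal B_m$. We apply Proposition~\ref{det} to all these families.

\medskip
\emph{Choice of the constants.} Let $P_n$ be an even integer equivalent to $C_2\sqrt{\Lambda_n}$, with $C_2$ so large that $j_p>P_n/2$ implies $E_p\ge16\Lambda_n$. Let $a_n$ be the corresponding value of $a$. Then $\sqrt{\Lambda_n}\log(1/a_n)\sim2^{-10}C_1L_n$. Taking $C_1$ large and then $\alpha>0$ small, we obtain, for large $n$,
\begin{equation}\label{alpha}
a_n^{P_n/2}\le e^{-4L_n},\qquad a_n^{-3\alpha\sqrt{\Lambda_n}}\le e^{L_n/200}.
\end{equation}
For $E_q\le\Lambda_n$, let $\mathcal N_n(q)$ be the set of states $p$ of the sector of $q$ with $E_p\le\Lambda_n$ and $d(p,q)\le\alpha\sqrt{\Lambda_n}$. The region $\{0\le y\le x,\ x^2+\beta y^2\le1\}$ is a bounded Lipschitz domain. So, if $k_q\ge0$ and $n$ is large, $\mathcal N_n(q)$ contains at least $c_0\alpha^2\Lambda_n$ states with $k>0$, where $c_0$ depends only on $\beta$. We fix a rational $\epsilon\le10^{-6}$ such that $18C_0\sqrt\epsilon<c_0\alpha^2$.

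Let $Z_\beta$ be the union of $\{0\}$ and of the sets given by Lemma~\ref{generic} for all $N$ and all rational $\epsilon$. We fix $\eta<\min(1,\varepsilon/2)$ such that $\Phi(\eta\theta)<\infty$.

\medskip
\emph{The matching problem.} For each $n$ larger than some fixed index, we place in $(T_0+1,T_0+2)$ the $P_n$-train given by Proposition~\ref{train}. Trains with larger index come earlier in time. If the fixed index is large, their sum $v$ is smooth and $|v|\le\varepsilon$, and the part of $v$ that precedes the $n$-th train has $L^1$ norm at most $a_n$. By Lemma~\ref{trainbound}, $\|S(v)^{\pm1}\|_\mu\le C$ for admissible $\mu$. All this remains true when any of the trains are modified as in Proposition~\ref{train}.

Let $n_0$ be large. We apply Proposition~\ref{approx}, with $t_*=T_0+2$, to the frames $S(v)S(\eta\theta)\Psi_0$ and $\overline{S(\eta\theta)}\Psi_*G$, asking for accuracy $e^{-1.2L_{n_0}}$. We obtain a control $u_{\rm app}$, a large time $t_1$ and an operator $\mathsf R$. The bounds on $\mathsf R^{\pm1}$ do not depend on $n_0$.

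Starting from $u^\pm_{n_0}=\eta\theta$ and $v_{n_0}=v$, we construct real controls $u_n^\pm$ supported in $[-2,T_0+1]$, and controls $v_n$. Only the $n$-th train is changed in passing from $v_n$ to $v_{n+1}$. Set
\[
\Psi_n=S(u_n^-)\Psi_0,\qquad \Gamma_n=\mathsf RS(v_n),\qquad
\Xi_n=\Gamma_n^{-1}\,\overline{S(u_n^+)}\,\Psi_*G-\Psi_n .
\]
Both $\Psi_n$ and $\Psi_n+\Xi_n$ are frames, and our goal is to make $\Xi_n$ tend to zero. We prove the following by induction on $n\ge n_0$.
\begin{itemize}
\item[(a)] $\|\Xi_n\|\le e^{-1.2L_n}$, and $\|\Xi_n\|_{5\varphi/4}$ and $\Phi(u_n^-)+\Phi(u_n^+)$ are bounded independently of $n$ and $n_0$.
\item[(b)] The increments $w_n^\pm=u^\pm_{n+1}-u_n^\pm$ satisfy
\[
\|w_n^\pm\|_{L^1}\le e^{-L_n},\qquad\|w_n^\pm\|_\varphi\le e^{-L_n/1000},\qquad\|w_n^\pm\|_{2\varphi}\le e^{L_n}.
\]
\item[(c)] If $E_q\le\Lambda_n$, the submatrix of $\Psi_{n+1}$ with rows $\mathcal N_n(q)$ and columns $\mathcal B_{m_q}$ has least singular value at least $e^{-1.005L_n}$.
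\end{itemize}
Property (c) says that some population is present near every state. Property (a) holds at $n_0$. Assume (a) up to $n$, and (b), (c) up to $n-1$. We drop the index $n$ from $\Lambda,L,\mu,P,a$.

\medskip
\emph{Step 1: creating population.} Let
\[
A^-w=DS(u_n^-)[w]\Psi_0,\qquad A^+w=\overline{DS(u_n^+)[w]}\,\Psi_*G .
\]
Let $\Pi$ be the spectral projection of $H$ on $[0,2\Lambda]$. Let $Y$ be the real space of equivariant maps $y:\V\to\Pi\K$, with the Hilbert--Schmidt norm of $e^{\mu(H)}y$. The entries of $y$ in the rows with $k>0$ are free, and they determine those with $k<0$. There are only $O(\sqrt\Lambda)$ other entries.

By Lemma~\ref{defect} for $\mathcal B_*$, the map $\xi^*\mapsto\Pi A^+w(\xi^*)$ has a right inverse of norm at most $e^{L/1000}$ on a subspace $Y^+\subset Y$ of codimension at most $9C_0\sqrt\epsilon\Lambda$. For $\xi=(\xi^m)_{|m|\le N}$, set $w^-(\xi)=\sum_mw(\xi^m)$, where $w(\xi^m)$ is built from the family $\mathcal B_m$. Consider the subspace
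\[
\mathcal Z=\{\xi\mid\Pi\Gamma_nA^-w^-(\xi)\in Y^+\}.
\]
For $\xi\in\mathcal Z$, the right inverse gives a control $w^+(\xi)=w(\xi^*)$ with $|\xi^*|\le C\Lambda e^{L/1000}|\xi|$ and
\begin{equation}\label{match}
\Pi\big(A^+w^+(\xi)-\Gamma_nA^-w^-(\xi)\big)=0 .
\end{equation}
We take $w_n^\pm=ze^{-1.003L}w^\pm(\xi)$, where $\xi$ is a standard Gaussian vector in $\mathcal Z$ and $z$ is an independent uniform variable in $[1,2]$. With probability at least $1-C/\Lambda$ we have $|\xi|\le\Lambda$. In that case \eqref{wbounds} gives (b), and also $\|A^\pm w_n^\pm\|_\mu\le e^{-L}$.

To obtain (c), fix $m$ and consider the entries $(q,b)$ of $A^-w^-(\xi)$ with $b\in\mathcal B_m$, $k_q>0$ and $E_q\le\Lambda$. On these rows $\mu=0$. By Lemma~\ref{defect}, they define a map on $\mathcal Z$ with defect $D\le17C_0\sqrt\epsilon\Lambda$. Their covariance is therefore at least $e^{-L/500}$ times the projection onto a subspace of codimension $D$.

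Choose a $D\times D$ minor of maximal modulus in a system of equations for this subspace. By Cramer's rule, the subspace is a graph over the other real coordinates, with coefficients bounded by $1$. We discard the states $q$ involved in the minor; there are at most $D$ of them. The entries in the remaining rows have covariance at least $\varsigma^2$ times the identity, where $\varsigma=e^{-L/1000}/(C\Lambda)$. By the choice of $\epsilon$, each $\mathcal N_n(q)$ with $k_q\ge0$ contains $|\mathcal B_m|$ remaining states.

Now, a square Gaussian matrix of fixed size, with any mean and with covariance at least $\varsigma^2$, has least singular value below $t\varsigma$ with probability at most $Ct$. This follows by conditioning on all columns but one and estimating the distance of that column from their span (compare \cite{SST}). We use this with $t=\Lambda^{-2}$ for each of the $O(\Lambda)$ states $q$. With probability at least $1-C/\Lambda$, all the corresponding submatrices of $\Psi_n+A^-w_n^-$ have least singular value at least $\Lambda^{-2}\varsigma e^{-1.003L}$. Since $\Psi_{n+1}=\Psi_n+A^-w_n^-+O(e^{-2L})$, this gives (c) for $k_q\ge0$. The case $k_q<0$ follows by equivariance.

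Finally, we apply Lemma~\ref{persist} for each fixed $\xi$ with $|\xi|\le\Lambda$. It shows that, among the pairs $(\xi,z)$ for which (b) and (c) hold, there is one with
\begin{equation}\label{Phistep}
\Phi(u^-_{n+1})+\Phi(u^+_{n+1})\le(1+C/L)\big(\Phi(u^-_n)+\Phi(u^+_n)\big).
\end{equation}
We fix such a pair.

Let $\Xi'$ be defined like $\Xi_n$, with $u_{n+1}^\pm$ in place of $u_n^\pm$. The map $A^+w_n^+-\Gamma_nA^-w_n^-$ has $\mu$-norm at most $Ce^{-L}$. By \eqref{match}, it is supported where $\mu=L$, so its norm is at most $Ce^{-2L}$. The second-order terms obey the same bound. By \eqref{tame} and (b), all the frames involved have $2\varphi$-norm at most $Ce^L$. Interpolating, we get
\begin{equation}\label{newerror}
\|\Xi'-\Xi_n\|\le Ce^{-2L},\qquad
\|\Xi'-\Xi_n\|_{5\varphi/4}\le C(e^{-2L})^{3/8}(e^L)^{5/8}=Ce^{-L/8}.
\end{equation}

\medskip
\emph{Step 2: writing the error as a short-range rotation.} Let $\Psi=\Psi_{n+1}$, and let $f$ be the part of $\Xi'$ in the rows with $E_q\le\Lambda$. Then $\|f\|\le2e^{-1.2L}$.

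\begin{lemma}\label{transport}
There is a skew-Hermitian $X\in\mathfrak A_P$ such that $\tn X\le e^{-0.15L}$ and $\|X\Psi-f\|_{2\varphi}\le Ce^{-2.2L}$.
\end{lemma}
\begin{proof}
We first work in one sector. Call $\Theta$ a \emph{dual} of $\Psi$ if $\Theta^*\Psi=1$. Since $\|\Psi\|_\varphi\le C$, there is a dual $\Theta_0$ of norm at most $2$ supported in $j\le C$.

For $n_0\le n'\le n$, property (b) gives $\|\Psi-\Psi_{n'+1}\|\le e^{-1.008L_{n'}}$. By (c), for each $q$ with $E_q\le\Lambda_{n'}$ there is then a dual supported in $\mathcal N_{n'}(q)$, of norm at most $e^{1.006L_{n'}}$.

Fix a row $q$ of $f$, and put $f_q=|q\rangle\langle q|f$ and $g=f_q^*\Psi$. Let $\Theta_1,\dots,\Theta_r$ be duals with $r$ odd and $\Theta_r=\Theta_0$. Set $g_1=g$, $g_{i+1}=g_i^*$, and
\[
X_q=f_q\Theta_1^*-\Theta_1f_q^*+\sum_{i=1}^{r-1}\big(\Theta_ig_i\Theta_{i+1}^*-\Theta_{i+1}g_i^*\Theta_i^*\big).
\]
This operator is skew-Hermitian, and the sum telescopes to give $X_q\Psi=f_q-\Theta_0g$.

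We now choose the duals. If $j_q\le\alpha\sqrt{\Lambda_{n_0}}$, take $r=1$. Otherwise, let $n'\ge n_0$ be the least index with $E_q\le\Lambda_{n'}$. Starting from $q$, lower $j$ by one at each step, and lower $|k|$ as well while it is nonzero, until $j=|m|$. The energy decreases along this path. We take the duals of index $n'$ at its successive states, followed by one or two copies of $\Theta_0$.

In this second case, the row $q$ of $\Psi$ has norm at most $e^{-0.98L_{n'}}$. If $n'>n_0$, this follows from $E_q>\Lambda_{n'-1}$ and $\|\Psi\|_\varphi\le C$. If $n'=n_0$, it follows from $\|\Psi-\Psi_{n_0}\|\le Ce^{-L_{n_0}}$, because the row $q$ of $\Psi_{n_0}$ is $O(\exp(-E_q^{2/3}))$ by \eqref{gevrey} and \eqref{offdiag}. Hence, in both cases, every term of $X_q$ has norm at most
\[
C\exp\big((-1.2+2.012-0.98)L\big)=Ce^{-0.168L}.
\]

Let $X=\sum_qX_q+\frac12\Theta_0(f^*\Psi-\Psi^*f)\Theta_0^*$. Its entries are bounded by $e^{-0.16L}$, and they vanish at distance greater than $3\alpha\sqrt\Lambda$ from the diagonal. So $\tn X\le e^{-0.15L}$, by \eqref{alpha}. Moreover,
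\[
X\Psi=f-\tfrac12\Theta_0(f^*\Psi+\Psi^*f).
\]
As $\Psi$ and $\Psi+\Xi'$ are isometries, $\Xi'^*\Psi+\Psi^*\Xi'=-\Xi'^*\Xi'$. Also $\|(\Xi'-f)^*\Psi\|\le Ce^{-L}\|\Xi'\|$. Therefore $\|f^*\Psi+\Psi^*f\|\le Ce^{-2.2L}$. It remains to sum over the sectors and to replace $X$ by $\frac12(X+\M X\M)$.
\end{proof}

\emph{Step 3: removing the error.} Since $P\log P=o(L)$, Proposition~\ref{train} applies to $X$. We modify the $n$-th train accordingly, and this defines $v_{n+1}$. Let $U$ and $U'$ be the values of $S$ on the sum of the trains of index at least $n$, before and after the modification. By Lemma~\ref{trainbound}, these operators and their inverses have norm at most $1+C/P$ for admissible weights.

The remainder $\Upsilon=(U'-Ue^X)\Psi$ satisfies
\[
\|\Upsilon\|\le Ca^{P/2}+2\|(1-\Pi_{P/2})\Psi\|\le e^{-3L},\qquad\|\Upsilon\|_{2\varphi}\le Ce^L,
\]
and hence $\|\Upsilon\|_{5\varphi/4}\le e^{-L/8}$. By the definition of $\Xi_{n+1}$,
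\begin{align*}
\Xi_{n+1}&=U'^{-1}U(\Psi+\Xi')-\Psi\\
&=U'^{-1}U\big[(\Xi'-f)+(f-X\Psi)-(e^X-1-X)\Psi\big]-U'^{-1}\Upsilon .
\end{align*}
For each admissible weight, including the zero weight, the norm of $(e^X-1-X)\Psi$ is at most $\tn X$ times that of $X\Psi$. Using \eqref{newerror}, we obtain
\begin{align}
\|\Xi_{n+1}\|_{5\varphi/4}&\le(1+C/P)\big(\|\Xi_n\|_{5\varphi/4}+Ce^{-L/8}\big),\label{Xistep}\\
\|\Xi_{n+1}\|&\le Ce^{-1.25L}+Ce^{-1.35L}\le e^{-1.2L_{n+1}}.\nonumber
\end{align}
The series $\sum1/L_n$, $\sum1/P_n$ and $\sum e^{-L_n/8}$ converge. So, if $n_0$ is large, \eqref{Phistep} and \eqref{Xistep} keep the two quantities in (a) below their initial bounds plus one. This closes the induction.

\medskip
\emph{Conclusion.} By (b), the controls $u_n^\pm$ converge for $\|\cdot\|_\varphi$ to smooth controls $u^\pm$, and $|u^\pm|\le\varepsilon$ if $n_0$ is large. The $v_n$ converge in $L^1$ to a smooth control $v_\infty$. Since $\Xi_n\to0$,
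\[
e^{-\ii t_1H}S(u_{\rm app})S(v_\infty)S(u^-)\Psi_0=\overline{S(u^+)}\,\Psi_*G .
\]
Let $u(t)=u^-(t)+v_\infty(t)+u_{\rm app}(t)+u^+(t_1-t)$. The four supports follow one another, because $t_1$ was taken large. By \eqref{reverse}, $S(u)\Psi_0=e^{\ii t_1H}\Psi_*G$. So the propagator of \eqref{single} on $[-3,t_1+3]$ coincides on $\V$ with $e^{-3\ii H}\Psi_*Ge^{-3\ii H}$.

As $G$ is arbitrary, every frame with range $\Psi_*\V$ is the restriction of a propagator. If we reverse in time a control that produces $\Psi_*$, we get a control that takes $\Psi_*$ to $\Psi_0$. Applying it after a control that produces $\Psi_*G$ proves the theorem.
\end{proof}

\subsection{Exact controllability with three fields}

The gates of Theorem~\ref{onefield} leave no population outside $\V$. We can therefore compose gates produced by fields of different directions, and the problem becomes finite-dimensional.

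\begin{theorem}\label{main}
Assume that $I_1=I_2$ and that $I_2/I_3$ is Diophantine. Assume also that $\delta_3\ne0$ and that $(\delta_1^2+\delta_2^2)^{1/2}/\delta_3$ does not belong to the set $Z_\beta$, which has Hausdorff dimension zero. Let $N\ge1$, let $G$ be any unitary operator on $\V=\mathrm{span}\{|j,k,m\rangle\mid j\le N\}$, and let $\varepsilon>0$. Then there exist $T>0$ and $u\in C_c^\infty((0,T),\mathbb R^3)$ with $|u|\le\varepsilon$ such that every solution of \eqref{schro} with $\psi(0)\in\V$ satisfies
\[
\psi(T)=G\psi(0).
\]
In particular, \eqref{schro} is exactly controllable between any two unit vectors that are finite linear combinations of eigenstates.
\end{theorem}
\begin{proof}
The equivariant unitary operators on $\V$ form a connected group $\mathcal G$. The rotations of space commute with $H$, preserve $\V$, and change the direction of the field. By Theorem~\ref{onefield}, we can thus realize every finite product of elements of the conjugates of $\mathcal G$ by rotations. These products form a connected Lie group, whose Lie algebra $\mathfrak g$ is generated by the Lie algebras of the conjugates. We show that $\mathfrak g=\mathfrak u(\V)$.

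Let $\phi=|0,0,0\rangle$ and $Y_0=\ii|\phi\rangle\langle\phi|\in\mathfrak g$. For $v\perp\phi$ set $Y_v=|v\rangle\langle\phi|-|\phi\rangle\langle v|$, and let
\[
F=\mathbb C\phi\oplus\{v\perp\phi\mid Y_v\in\mathfrak g\}.
\]
Since $[Y_0,Y_v]=Y_{-\ii v}$, the space $F$ is complex. It is invariant under rotations. If $X\in\mathfrak g$, then $-\ad_{Y_0}^2X=Y_v$, where $v$ is the component of $X\phi$ orthogonal to $\phi$. Hence $X\phi\in F$. The identity $Xv=[X,Y_v]\phi+Y_vX\phi$ then shows that $F$ is invariant under $\mathfrak g$, and so under $\mathcal G$.

Acting by $\mathcal G$ on $\phi$, we see that $F$ contains all the states $|j,0,0\rangle$. By rotation, it contains all the $|j,0,m\rangle$. On each sector of $\V$ with $m\ne0$, the group $\mathcal G$ acts as the full unitary group, so $F$ contains these sectors. By rotation again, it contains the states $|j,k,0\rangle$. Thus $F=\V$. Since $Y_0$ and the $Y_v$ generate $\mathfrak u(\V)$, the proof is complete.
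\end{proof}

\begin{remark}
Some restriction on the dipole is needed: by \cite{BPS}, even approximate controllability fails when $\delta$ is parallel or orthogonal to the symmetry axis. We do not know whether the other exceptional inclinations, or the Diophantine condition, are real obstructions. The proof gives no useful bound on $T$, and it does not cover asymmetric-tops.
\end{remark}

\appendix

\section{Proof of Proposition \ref{lie}}\label{appA}

We call an operator \emph{cheap} if it is a combination of words of length at most $CP$, each with at most $C$ letters $W$, with coefficients of total modulus at most $P^{CP}$. By the Jacobi identity, a bracket of length $r$ in $H,W$ is a sum of at most $2^r$ words, with signs. So, among operators written with the letters $H,W$ only, cheapness is preserved by adjoints and by a bounded number of brackets.

We also use the following fact.
\begin{itemize}
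\item[($*$)] Let $X$ be an eigenvector of $\ad_H$ with a bounded number of nonzero entries. Then $[W_\omega,X]=\pi(\ad_H)[W,X]$, where $\pi$ is a polynomial of bounded degree with coefficients at most $P^C$.
\end{itemize}
Indeed, $[W,X]$ involves a bounded number of frequencies, so we can use Lagrange interpolation and \eqref{dioph}.

\medskip
\emph{A first bracket.} Fix $|k|\le j<P$, and write $\sigma=\sigma_j$ and $\lambda=\lambda_{j,k}$. We show that $[W_\lambda,W_{-\sigma}]$ is cheap. For a polynomial $\pi=\sum\pi_{rs}\omega^r\omega'^s$, we have
\[
\sum_{r,s}\pi_{rs}[\ad_H^rW,\ad_H^sW]=\sum_{\omega,\omega'}\pi(\omega,\omega')[W_\omega,W_{\omega'}].
\]
Let $\mathcal S$ be the set of the $O(P)$ frequencies $0$, $\beta(2k'+1)$, $\pm\sigma_{j'}$. We take for $\pi$ the product of the following $O(P)$ factors:
\begin{itemize}
\item $\omega-\omega_0$, for $\omega_0\in\mathcal S$, and for $\omega_0=\pm\lambda_{j',k'}\ne\lambda$ with $|j'-j|\le1$;
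\item $\omega'-\omega_0$, for $\omega_0\in\mathcal S\setminus\{-\sigma\}$;
\item $\omega\pm\omega'-n-2\beta n'$, for $|n|\le4P$ and $|n'|\le1$.
\end{itemize}
If $[W_\omega,W_{\omega'}]\ne0$, then two transitions with these frequencies share a state. If neither frequency is in $\mathcal S$, their coefficients of $\beta$ have the form $\pm(2k'\pm1)$ with the same $k'$, and a factor of the third kind vanishes. The other factors remove all the remaining pairs except $(\lambda,-\sigma)$. At that pair no factor vanishes, since $\lambda\pm\sigma$ has an odd coefficient of $\beta$. By \eqref{dioph}, $|\pi(\lambda,-\sigma)|\ge P^{-CP}$, which proves the claim.

\medskip
\emph{Links.} A \emph{link} is an operator $\E_{qp}$ with $|j_q-j_p|=1$ and $|k_q-k_p|\le1$. We show that all links are cheap. If $A,A',A''$ map the level $j$ to the level $j+1$, then
\[
\{A,A',A''\}:=[[A,A'^*],A'']=AA'^*A''+A''A'^*A .
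\]
In each sector, write $p_k=|j,k\rangle$, $q_k=|j+1,k\rangle$, $b_k=\sqrt{(j+1)^2-k^2}$, and
\[
v_k=|q_k\rangle\langle p_k|,\qquad \ell_k=|q_{k+1}\rangle\langle p_k|-|q_{-k-1}\rangle\langle p_{-k}| .
\]
By \eqref{entries}, $W_\sigma$ and $W_\lambda$ are $f_j\Sigma$ and $f_j\ell_k$, up to factors independent of $m$, where $\Sigma=\sum_kb_kv_k$. All the scalars by which we divide below have modulus at least $P^{-C}$.

By ($*$), the operator $\{W_\lambda,W_\sigma,W_\sigma\}$ is cheap. It is a multiple of $f_j^3(b_k^2+b_{k+1}^2)\ell_k$. The map $A\mapsto\{A,W_\lambda,W_\lambda\}$ multiplies it, in each sector, by a fixed nonzero multiple of $f_j^2$. The numbers $f_j^2$ are distinct for distinct $|m|$. By interpolation, the restriction of $\ell_k$ to the pair of sectors $\pm m$ is cheap. From now on we compute in one sector $m\ge0$; the sector $-m$ is determined by equivariance.

Put $T_kA=\{A,\ell_k,\ell_k\}$, and $\tilde v_k=v_k+v_{-k}$ for $k\ge1$. The operators $T_k\Sigma$ are cheap, by ($*$). We have
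\[
T_{-k}T_k\Sigma=b_k\tilde v_k\quad(k\ge2),\qquad
T_1\Sigma=b_1\tilde v_1+b_2\tilde v_2,\qquad
T_0(\Sigma-b_1\tilde v_1)=2b_0v_0,
\]
where terms with index larger than $j$ are absent. So $v_0$ and all the $\tilde v_k$ are cheap. For $m=0$, these operators, the $\ell_k$ and their adjoints give all the links.

For $m>0$, we have $[W_0,\tilde v_k]=\delta_3(g_{j+1}-g_j)k(v_k-v_{-k})$. So every $v_k$ is cheap. Moreover $|q_{k+1}\rangle\langle p_k|$ equals $\{\ell_k,v_k,v_k\}$ if $k\ne0$, and $\{\ell_0,v_1,v_1\}$ if $k=0$. Subtracting it from $\ell_k$ and taking adjoints, we obtain the remaining links.

\medskip
\emph{Nearby states on one level.} If $j_p<P$ and $r=(j_p+1,k_p)$, then $[\E_{pr},\E_{rp}]$ is $1$ or $2$ times $\E_{pp}-\E_{rr}$. Summing up to the level $P$, we see that each $\E_{pp}$ is cheap.

Now let $j_p=j_q$ and $1\le|k_p-k_q|\le2$. Choose a state $r$ on an adjacent level which is linked to both $p$ and $q$, with $k_r\ne0$ unless $k_q=-k_p$. Then $[\E_{qr},\E_{rp}]$ equals $\E_{qp}$ plus diagonal terms. So $\E_{qp}$ is cheap.

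\medskip
\emph{Induction on the distance.} Consider any other pair, and let $d=d(p,q)$. We express $\E_{qp}$, with a bounded number of terms and with coefficients at most $P^C$, through operators $\E_{q'p'}$ and $[W_\omega,\E_{q'p'}]$ with $d(p',q')<d$. By ($*$), each such step adds one letter $W$ and a bounded number of letters $H$, and it multiplies the coefficients by at most $P^C$. Since $d\le2P$, part 1 will follow.

Up to taking adjoints, there are two cases. In both we choose a state $r$ linked to $q$, put $\omega=E_q-E_r$, and compute
\begin{equation}\label{step}
[W_\omega,|r\rangle\langle p|]=W_\omega|r\rangle\langle p|-|r\rangle\langle p|W_\omega .
\end{equation}

Suppose that $j_q>j_p$ and $d\ge2$. Take $r=(j_q-1,k_q-\mathrm{sgn}(k_q-k_p))$, so that $d(r,p)=d-1$. The last term of \eqref{step} vanishes. The vector $W_\omega|r\rangle$ is a nonzero multiple of $|q\rangle$, unless $k_r=0\ne k_q$. In that exceptional case it is a nonzero multiple of $|q\rangle-|\tilde q\rangle$, where $\tilde q=(j_q,-k_q)$. The state $(j_q-1,-k_q)$ is then at distance $d-1$ from $p$, and it yields $\E_{\tilde qp}$ through a frequency of type $\sigma$.

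Suppose that $j_q=j_p$, $|k_q|\ge|k_p|$ and $d\ge3$. Then $|k_q|\ge2$. Take $r=(j_q-1,k_q-\mathrm{sgn}\,k_q)$, or use the level $j_q+1$ if $j_q=|m|$. Then $d(r,p)=d-1$, and $W_\omega|r\rangle$ is a nonzero multiple of $|q\rangle$. The last term of \eqref{step} vanishes unless $k_p=-k_q$. In that case it connects two states at distance $d-2$. This proves part 1.

\medskip
The same computations show that $\mathfrak l$ contains all the links. The bracket of an element of $\mathfrak d$ with a generator of $\mathfrak l$ is a combination of links, so $[\mathfrak d,\mathfrak l]\subset\mathfrak l$. The last two steps then give $\mathfrak A_P=\mathfrak l+\mathfrak d$, and part 2 follows. \qed

\section{Proof of Proposition \ref{det}}\label{appB}

The idea is to move to complex values of the dipole and of the length of the pulse, for which the determinant can be computed. We treat one family $\mathcal B$. The ramp time $\tau$ will only need to be small, $T_0$ large, and $t_0$ outside a null set. So the same function $\theta$ serves finitely many families.

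\medskip
\emph{A triangular system.} Take $(\delta_1,\delta_3)=(\zeta^2,\zeta)$. By \eqref{entries}, the entries of $\zeta^{-(j+k)}W\zeta^{j+k}$ are polynomials in $\zeta$. At $\zeta=0$ we get a matrix $\mathsf W$ that retains only the steps $\gamma_0=(1,0)$ and $\gamma_1=(1,1)$ in the variables $(j,k)$. In the basis
\begin{equation}\label{gauge}
\mathsf e_{j,k}=(-\tfrac12)^k\sqrt{(j-k)!\,(j+k)!}\prod_{|m|\le i<j}f_i\ |j,k,m\rangle,
\end{equation}
it acts by $\mathsf W\mathsf e_p=\mathsf e_{p+\gamma_0}+\mathsf e_{p+\gamma_1}$ in every sector. We may therefore forget $m$, and work with \emph{labels} $p=(j,k)$ such that $|k|\le j$ and $k\ge-K$. The elements of $\mathcal B$ have distinct labels.

Write $p\preceq q$ if $q-p\in\mathbb N\gamma_0+\mathbb N\gamma_1$, and set $|q-p|=j_q-j_p$. All the matrices below are triangular for this order, so their products involve only finite sums. If $p\prec q$, then $-K^2\le k_q^2-k_p^2\le j_q^2-j_p^2$, and $k_q^2\ge k_p^2$ when $k_p\ge0$. Since $\beta>-1$ is irrational, it follows that
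\begin{equation}\label{mono}
|E_q-E_p|\ge c|q-p|j_q,\qquad\text{and}\quad E_q>E_p\ \text{ if $k_p\ge0$ or $j_q$ is large.}
\end{equation}
Hence $H+\mathsf W=QHQ^{-1}$, where $Q$ has unit diagonal and $|(Q^{\pm1})_{qp}|\le C^{|q-p|}$. The matrix $\cc=Q^{-1}\mathsf WQ$ gives the couplings between the eigenvectors of $H+\mathsf W$. Its entries are alternating sums, and the next lemma shows that they do not cancel too much.

\begin{lemma}\label{coupling}
For $p\prec q$ with $j_q$ large, there are numbers $\nn_{qp}$ between $j_q^{-Cj_q}$ and $j_q^{Cj_q}$ such that, for $\gamma\in\{\gamma_0,\gamma_1\}$:
\begin{enumerate}
\item $|\cc_{qp}|\le e^{CE_p}\nn_{qp}$, and $|\cc_{qp}|\ge\nn_{qp}$ if $k_p\ge0$;
\item $\nn_{q,p+\gamma}\le j_q^C\,\nn_{qp}$ if $p+\gamma\prec q$;
\item $\nn_{qp}\le j_q^C\,\nn_{q+\gamma,p+\gamma}$ for $p$ in a fixed finite set.
\end{enumerate}
\end{lemma}
\begin{proof}
Write the entries of $(z-\ad_{H+\mathsf W})^{-1}\mathsf W$ as $(-1)^{|q-p|-1}Y_{qp}(z)$, and put $\mathsf N_{qp}=(z-E_q+E_p)Y_{qp}$. Then $\mathsf N_{qp}=1$ if $|q-p|=1$. Otherwise,
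\begin{equation}\label{rec}
\mathsf N_{qp}=\sum_{\gamma:\ p+\gamma\prec q}\big(Y_{q,p+\gamma}-Y_{q-\gamma,p}\big).
\end{equation}
The two pairs of indices in each difference are translates of each other by $\gamma$. Translating a pair $p'\prec q'$ by $\gamma$ increases $E_{q'}-E_{p'}$ by a number in $[c,C|q'-p'|]$ which depends only on $\gamma$ and $q'-p'$.

We expand each difference of products in \eqref{rec} as a telescoping sum. By induction on $r=|q-p|$, we find that $\mathsf N_{qp}$ is a nonempty sum of at most $(Cr)^r$ terms of the form
\[
A\prod_{i=1}^{2r-2}(z-E_{q_i}+E_{p_i})^{-1},\qquad c^r\le A\le(Cr)^r,\quad p\preceq p_i\prec q_i\preceq q .
\]
The positive constants $A$ and the offsets $p_i-p$, $q_i-p$ depend only on $q-p$. Call $l_i=|q-q_i|+|p_i-p|\ge1$ the depth of a factor. Each step of the induction raises all depths by one, adds a factor of depth one, and doubles one factor. So at most $2l$ factors have depth at most $l$. In particular $\sum l_i^{-2}\le C$ and $\sum l_i^{-1}\le C\log j_q$.

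We define $\nn_{qp}=\mathsf N_{qp}(E_q)$. The denominators at $z=E_q$ are $\vartheta_i=E_q-E_{q_i}+E_{p_i}$. By \eqref{mono},
\[
cl_i^2\le\vartheta_i\le Cj_q^2,\qquad|\vartheta_i-E_p|\ge cl_i^2 .
\]
All the terms of $\nn_{qp}$ are thus positive, and the bounds on its size follow.

The last inequality holds for every pair $p_i\prec q_i$ between $p$ and $q$, other than $(p,q)$. So no such pair has the frequency $E_q-E_p$. Taking the residue at this frequency in $(z-\ad_{H+\mathsf W})^{-1}\mathsf W=Q[(z-\ad_H)^{-1}\cc]Q^{-1}$, we get $|\cc_{qp}|=|\mathsf N_{qp}(E_q-E_p)|$. The denominators there are $\vartheta_i-E_p$. They satisfy $\vartheta_i/|\vartheta_i-E_p|\le1+CE_p/l_i^2$, and they lie in $(0,\vartheta_i]$ if $k_p\ge0$. This proves part 1.

At $z=E_q$ we have $\mathsf N_{q-\gamma,p}\le\mathsf N_{q,p+\gamma}$, term by term. So each difference in \eqref{rec} is at least
\[
\nn_{q,p+\gamma}\big(E_{p+\gamma}^{-1}-(E_q-E_{q-\gamma}+E_p)^{-1}\big)\ge cj_q^{-4}\,\nn_{q,p+\gamma},
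\]
which proves part 2. Finally, when $p$ is bounded, translating both $p$ and $q$ by $\gamma$ increases $\vartheta_i$ by at most $Cl_i$. Since $\prod_i(1+C/l_i)\le j_q^C$, part 3 follows.
\end{proof}

\emph{The pulse.} For $\tau,t_0\in(0,1)$, let $\theta$ be the compactly supported function with
\[
\theta'(t)=\tau^{-1}\chi\big((t+t_0+\tau)/\tau\big)-\chi(t-T_0).
\]
It equals $1$ on $[-t_0,T_0]$. Let $U_\uparrow$ and $U_\downarrow$ be the propagators of $H+\theta(t)\mathsf W$ across the two ramps. They do not depend on $t_0$ or $T_0$. Their entries, and those of their inverses, are bounded by $C^{|q-p|}$. Set $\mathsf s=Q^{-1}U_\uparrow$.

We claim that, for small $\tau$, there is a set $\mathcal P$ of $|\mathcal B|$ labels with $k>K$ such that the matrix $(\mathsf s_{pb})_{p\in\mathcal P,b\in\mathcal B}$ is invertible. Since $\mathsf s\to Q^{-1}$ entrywise as $\tau\to0$, it suffices to exclude a vector $\psi\ne0$ supported in $\mathcal B$ such that $Q^{-1}\psi$ vanishes for $k>K$.

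No step lowers $j-k$. So we can restrict everything to the line on which $j-k$ takes its least value on the support of $\psi$. On this line $\mathsf W$ is a shift and $Q^{-1}\psi$ has finite support. Hence a nonzero polynomial in $H+\mathsf W$ annihilates $\psi$ on the line. This is impossible, as one sees from the component of highest $k$. The claim is proved. We fix $\tau$ and $\mathcal P$, and a label $p^*$ that dominates $\mathcal B\cup\mathcal P$.

\medskip
\emph{Discarding a few labels.} Write $\Lambda=\Lambda_n$ and $J=\sqrt\Lambda$. Let $\mathcal Q$ be the set of labels $q\succ p^*$ with $2\epsilon\Lambda\le E_q\le2\Lambda$. Let $p+\gamma\preceq p^*$. The sets $\mathcal Q$ and $\mathcal Q+\gamma$ differ by $O(J)$ labels. So part 3 of Lemma~\ref{coupling} and the bounds on $\nn$ give
\[
\sum_{q\in\mathcal Q}\log(\nn_{qp}/\nn_{q,p+\gamma})\le C\Lambda\log J .
\]
By part 2, each term is at least $-C\log J$. Hence at most $C\Lambda/\log J$ terms exceed $\log^2J$. After removing $o(\Lambda)$ labels from $\mathcal Q$, we therefore have, by comparing both sides with $\nn_{qp^*}$,
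\begin{equation}\label{ratio}
\nn_{qb}\le e^{C\log^2J}|\cc_{qp}|,\qquad q\in\mathcal Q,\ b\in\mathcal B,\ p\in\mathcal P .
\end{equation}

Next we separate the frequencies, using \cite[Theorem 1.3]{EMM}. That theorem concerns a quadratic form $F$ of signature $(2,2)$ which is not extremely well approximable. This means that, for some $r$, there is no integral form $F'$ and no real $t\ge2$ with $\|F-F'/t\|\le t^{-r}$. It implies that, for every fixed bounded open interval $I$, the number of $x\in\mathbb Z^4$ with $|x|\le R$ and $F(x)\in I\setminus\{0\}$ is at most $(C_F|I|+o(1))R^2$. By \eqref{dioph}, it applies to
\[
F(x)=x_1^2+4\beta x_2^2-x_3^2-4\beta x_4^2 .
\]
Notice that $4(E_q-E_{q'})=F(2j_q+1,k_q,2j_{q'}+1,k_{q'})$, and that this is nonzero for distinct $q,q'\in\mathcal Q$.

Let $E_*=\max_{p\in\mathcal P}E_p$, and let $\mathcal E$ be the finite set of eigenvalues of $H$ not exceeding $E_*+1$. Take $h_0>0$ small, independently of $n$. For large $n$, after removing at most $\epsilon\Lambda$ further labels, the numbers
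\[
E_q-E,\qquad q\in\mathcal Q,\ E\in\mathcal E,
\]
are at mutual distances at least $h_0$. They form a set $\Omega\subset[\epsilon\Lambda,2\Lambda]$. We put $\mathcal R_n=\mathcal Q\times\mathcal B$. For large $n$ we have $|\mathcal Y_n\setminus\mathcal R_n|\le C_0\epsilon\Lambda$, where $C_0$ depends only on $\beta$ and $|\mathcal B|$.

\medskip
\emph{The controls.} We have $\hat\chi_\omega(\omega')=\hat\chi(T_0(\omega'-\omega))$, $\hat\chi(0)=1$ and $|\hat\chi(x)|\le Ce^{-c|x|^{3/4}}$. If $T_0$ is large, depending on $h_0$, then
\[
\sum_{\omega'\in\Omega\setminus\{\omega\}}|\hat\chi_\omega(\omega')|\,e^{\varphi(|\omega-\omega'|)}\le\tfrac12,\qquad\omega\in\Omega .
\]
For $q\in\mathcal Q$ and $p\in\mathcal P$, a Neumann series gives $w_{q,p}=\sum_{\omega\in\Omega}y_\omega\chi_\omega$ whose Fourier transform is $1$ at $E_q-E_p$ and $0$ on the rest of $\Omega$. By subadditivity, $\sum|y_\omega|e^{\varphi(|\omega-E_q|)}\le C$. Through a bijection between $\mathcal P$ and $\mathcal B$, these are the controls $w_\rho$.

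\medskip
\emph{The determinant.} Consider the propagator of the triangular system across the support of $\theta$. Its derivative in a direction $w$ supported in $[0,T_0]$ is
\begin{equation}\label{deriv}
-\ii\,U_\downarrow Qe^{-\ii T_0H}\,\mathsf F(w),\qquad
\mathsf F(w)_{qb}=\sum_{b\preceq p\prec q}\cc_{qp}\,\mathsf s_{pb}\,e^{-\ii t_0E_p}\,\hat w(E_q-E_p).
\end{equation}
Let $g(t_0)$ be the determinant of the matrix $\mathsf F(w_{q,p})_{q'b}$, with rows $(q',b)\in\mathcal R_n$ and columns $(q,p)$. It is an entire function of $t_0$, bounded by $\exp(C\Lambda J\log J)$ in the lower half-plane.

We evaluate it at $t_0=-\ii y$, with $y=\log^3J$. Divide the row $(q',b)$ by $\nn_{q'b}$, and multiply the column $(q,p)$ by $e^{yE_p}$. By the choice of $w_{q,p}$, the terms of \eqref{deriv} whose intermediate label has energy at most $E_*+1$ form a block-diagonal matrix. Its blocks are
\[
(\mathsf s_{pb}\,\cc_{qp}/\nn_{qb})_{b\in\mathcal B,\,p\in\mathcal P},\qquad q\in\mathcal Q .
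\]
Here we used that no other label with $k\ge-K$ has the same energy as an element of $\mathcal P$. By \eqref{ratio}, the inverses of these blocks are bounded by $e^{C\log^2J}$. By parts 1 and 2 of Lemma~\ref{coupling}, the other terms contribute to each entry at most
\[
Ce^{yE_*}\sum_{E_{p'}>E_*+1}J^{CE_{p'}}e^{-yE_{p'}}\le J^Ce^{-y}.
\]
This is negligible compared with $\Lambda^{-1}e^{-C\log^2J}$. Undoing the scalings, we get $|g(-\ii y)|\ge\exp(-C\Lambda J\log J)$.

The Poisson kernel of the lower half-plane at $-\ii y$ is at least $c/y$ on $[0,1]$. Since $\log|g|$ is subharmonic, it follows that
\[
\int_0^1\big|\log|g(t_0)|\big|\,dt_0\le C\Lambda^{3/2}\log^4\Lambda .
\]
Hence $|g(t_0)|\ge\exp(-\Lambda^{3/2}\log^6\Lambda)$ outside a subset of $(0,1)$ of measure $O(n^{-2})$. By the Borel--Cantelli lemma, almost every $t_0$ satisfies this inequality for all large $n$. We fix such a $t_0$.

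By \eqref{deriv}, each row $(q,b)$ of $\mathsf F$ is a combination of the rows $(q',b)$ of the derivative of the propagator, with $b\preceq q'\preceq q$ and with coefficients at most $C^J$. These rows belong to $\mathcal Y_n$, by \eqref{mono}. The Cauchy--Binet formula then gives a set $\mathcal R'_n$ of such rows on which the minor of the derivative has modulus at least $\exp(-C\Lambda^{3/2}\log^6\Lambda)$.

Passing to the interaction picture multiplies the rows by phases, and undoing \eqref{gauge} multiplies them by factors of modulus at least $J^{-CJ}$. Let $\Delta^0$ be the resulting minor; it satisfies a lower bound of the same form. For $(\delta_1,\delta_3)=(\zeta^2,\zeta)$ we have
\[
\Delta_n(\theta)=\zeta^r\big(\Delta^0+O(\zeta)\big),\qquad r=\sum_{(q,b)\in\mathcal R'_n}(j_q+k_q-j_b-k_b).
\]
By Cauchy's inequality, $\max_{|\zeta|=1}|\Delta_n(\theta)|\ge|\Delta^0|$. This completes the proof. \qed

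\end{document}
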